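\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\newcommand{\RePair}{\textnormal{\textsc{RePair}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\proofheading}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{A Short Proof of the Non-constant Lower Bound for\\
Grammar-Based Compression with Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hucke's theorem that the grammar-based compressor \Greedy{} has approximation ratio $\Omega(\log n/\log\log n)$. It covers every execution with left-to-right replacement, over alphabets of growing size, and improves the constants in the original statement. The input is a list of unary and periodic words, and the analysis needs no power-free morphism, no de Bruijn word and no finite case check. In an appendix, the same two lemmas are applied to a different input and give the larger bound $2^{\Omega(\sqrt{\log n})}$.
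\end{abstract}

\section{Introduction}

In the smallest grammar problem, a word is to be described by a context-free grammar whose right-hand sides are as short as possible in total. A natural heuristic is to find the repeated factor whose replacement by a new nonterminal shrinks the grammar most, to replace it in all rules, and to iterate. This is \Greedy{}. It goes back to Apostolico and Lonardi~\cite{apostolico-lonardi}, and we use the global version defined by Charikar et al.~\cite{charikar}.

For two decades, the known lower bounds on its approximation ratio were constants~\cite{charikar,hucke-reh}. More was known for the related compressor \RePair{}, for which Charikar et al.\ proved $\Omega(\sqrt{\log n})$ and Bannai et al.~\cite{bannai} proved $\Omega(\log n/\log\log n)$. Hucke~\cite{hucke} recently obtained the latter bound for \Greedy{} and verified it in Lean. We know of no other proof of his theorem.

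Hucke's input consists of unary \emph{targets} and of \emph{auxiliaries} with private marker letters. The auxiliaries make \Greedy{} write out the digits of the target lengths, as \RePair{} does unaided~\cite{bannai}. The difficulty is that \Greedy{} may prefer a long factor of an auxiliary to the intended short one. Hucke excludes this by means of Dejean's $19$-uniform morphism~\cite{dejean}, several tables of finite checks, and an invariant that describes every rule of the grammar. His target lengths, like those in~\cite{bannai}, come from a de Bruijn word.

We keep this plan, including the idea of tolerating arbitrary substitutions in finished material, and simplify each of its steps. First, a pair $XY$ can be forced by four periodic words
\[
 (XYb_1)^M,\quad (XYb_2)^M,\quad (XYb_3)^M,\quad (XYb_4)^M.
\]
Replacing $XY$ saves $4M$ symbols. Every other factor of length at least two contains a marker, so it is confined to one of the four words and saves fewer than $3M$. This observation takes the place of power-freeness. Second, all we record about finished material is that it shares no factor of length two with the unfinished material. Third, our target lengths are simply the multiples $x,2x,3x,\ldots$ of one integer.

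All logarithms are binary, and $g(w)$ is the size of a smallest grammar for $w$. We prove the following.

\begin{theorem}\label{thm:main}
Let $h=2^r$ with $r\geq10$. There is an explicit word $w_h$, of length $n_h$ and with exactly $h^2+4h$ distinct letters, such that
\[
 h^2+4h\leq g(w_h)\leq 21h^2,\qquad 2^h\leq n_h\leq 2^{4h}.
\]
However ties are broken, the final grammar $G_h$ that \Greedy{} with left-to-right replacement computes for $w_h$ satisfies
\[
 |G_h|\geq\frac{h^3}{9r},
 \qquad\text{and hence}\qquad
 \frac{|G_h|}{g(w_h)}\geq\frac{h}{189r}\geq\frac{\log n_h}{756\log\log n_h}.
\]
\end{theorem}

This implies every inequality of~\cite[Theorem~1]{hucke}, where the corresponding bounds are $600h^2$, $2^{50h}$ and $h^3/(8(4r+1))$. The proof uses no external result. Appendix~\ref{app:stronger}, which is not needed for it, derives the bound $2^{\Omega(\sqrt{\log n})}$ from the same lemmas.

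\section{Preliminaries}\label{sec:preliminaries}

By a \emph{grammar} we mean a straight-line program, that is, an acyclic context-free grammar with exactly one rule for each nonterminal and with nonempty right-hand sides. It generates a single word. Its size $|G|$ is the total length of its right-hand sides, with powers written out in full.

\paragraph{The algorithm.}
For a list $\cP$ of words and a word $v$ with $|v|\geq2$, let the \emph{count} $c_\cP(v)$ be the maximum number of disjoint occurrences of $v$ in the members of $\cP$. Call
\[
 s_\cP(v)=c_\cP(v)\,(|v|-1)
\]
the \emph{saving} of $v$ in $\cP$. If $v$ occurs in $\cP$, its saving is less than the total length of $\cP$. We write $c_G$ and $s_G$ when $\cP$ lists the right-hand sides of $G$. The word $v$ is \emph{eligible} if $c_G(v)\geq2$, and its \emph{gain} is then
\[
 s_G(v)-|v|=(c_G(v)-1)(|v|-1)-1\geq0.
\]

On input $w$, \Greedy{} begins with the rule $S\to w$. In each round it picks an eligible word $v$ of largest gain, replaces $v$ from left to right in every right-hand side by a fresh nonterminal $Z$, and adds the rule $Z\to v$. The size drops by the gain. The algorithm halts when nothing is eligible, which must happen because the number of rules grows and the size does not. In~\cite{charikar}, the choice is limited to words $v$ for which no longer word has count at least $c_G(v)$. This changes nothing, since such a longer word would have a larger gain.

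\paragraph{Isolated fragments.}
Our inputs are lists of words, each followed by its own \emph{separator}, a letter used nowhere else. An eligible word never contains a separator. The separators therefore stay in the start rule and cut it into \emph{fragments}, one for each listed word, which we follow through the execution. The \emph{pieces} of the current grammar are these fragments and the right-hand sides of the other rules. Each round acts on each piece separately.

A set $\cL$ of fragments is \emph{isolated} if no word of length two occurs both in $\cL$ and in a piece outside $\cL$. The same is then true of longer words. Before the first round, the set of all fragments is isolated.

The next lemma plays the role of the distinct-factor bound of Charikar et al.~\cite[Lemma~3]{charikar}.

\begin{lemma}\label{lem:stuck}
Suppose that \Greedy{} has reached a grammar $G$ with an isolated set $\cL$ of fragments of total length $\ell$. If $q\geq2$ and no word of length $q$ occurs twice in $\cL$, then every later grammar has size at least $\ell/(q-1)$.
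\end{lemma}
\begin{proof}
To undo a round, delete its rule $Z\to v$ and write $v$ for each $Z$. This turns two disjoint occurrences of a word into two disjoint occurrences of the rewritten word. (Occurrences inside the deleted rule reappear in any one restored copy of $v$.) Every nonterminal occurs at least twice when it is created. So if it is created after $G$, undoing the rounds back to $G$ turns it into a word that occurs twice in $G$. If this word is a factor of a member of $\cL$, then both occurrences lie in $\cL$ by isolation, and the word is shorter than $q$. Thus, in any later grammar, each symbol of these fragments stands for at most $q-1$ of the $\ell$ symbols that they have in $G$.
\end{proof}

\section{The construction}\label{sec:construction}

The targets are runs of the letter $a$ whose lengths have periodic binary expansions. The auxiliaries will make \Greedy{} halve these runs repeatedly.

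\subsection{Targets and auxiliaries}

For $h=2^r$ with $r\geq10$, put
\[
 T=h/2,\qquad q=2r,\qquad B=\lfloor T/q\rfloor,\qquad
 x=1+2^q+2^{2q}+\cdots+2^{(B-1)q}.
\]
The \emph{targets} are the words
\[
 a^{ix},\qquad 1\leq i<2^q=h^2.
\]
In binary, $ix$ consists of $B$ copies of the $q$-bit expansion of $i$. In particular, $ix<2^{qB}\leq2^T$. For $1\leq j\leq T$, the four \emph{auxiliaries of level $j$} are
\[
 \bigl(a^{2^j}b_{j,k}\bigr)^{M_j},\qquad 1\leq k\leq4,
 \qquad\text{where } M_j=16^{h-j}.
\]
The \emph{markers} $b_{j,k}$ are distinct new letters. The word $w_h$ lists the targets by increasing $i$ and then the auxiliaries by increasing $(j,k)$, each followed by a separator. Besides $a$, it contains $2h$ markers and $h^2-1+2h$ separators, so it has $h^2+4h$ distinct letters.

The exponents $M_j$ are chosen for the sake of one estimate. The targets have total length less than $2^q2^T\leq16^T=M_T$, and $2^{m+1}+1\leq3\cdot2^m$ for $m\geq1$. Hence, for $1\leq t\leq T$,
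\begin{equation}\label{eq:mass}
 \sum_{i=1}^{h^2-1} ix+4\sum_{j=t+1}^{T}\bigl(2^{j-t+1}+1\bigr)M_j
 \leq M_T+12M_t\sum_{m\geq1}8^{-m}<3M_t.
\end{equation}

\subsection{A small grammar for the input}

\begin{proposition}\label{prop:small}
We have $h^2+4h\leq g(w_h)\leq21h^2$ and $2^h\leq|w_h|\leq2^{4h}$.
\end{proposition}
\begin{proof}
Every letter of $w_h$ must appear in some rule, which gives the lower bound on $g(w_h)$. For the upper bound, let $P_0=a$ and take the rules
\begin{align*}
 P_j&\to P_{j-1}P_{j-1}\quad(1\leq j\leq T),\\
 Q_1&\to P_0P_qP_{2q}\cdots P_{(B-1)q},\qquad
 Q_i\to Q_{i-1}Q_1\quad(2\leq i<h^2).
\end{align*}
Their total size is at most $2h^2+2h$, and $Q_i$ generates $a^{ix}$. Each of the $2h$ auxiliaries arises from $P_jb_{j,k}$ by $4(h-j)$ squarings, at a cost of at most $8h$. The start rule has length at most $2h^2+4h$. The sum is at most $20h^2+6h\leq21h^2$.

The auxiliaries of level $1$ have total length $12M_1$. By~\eqref{eq:mass} with $t=1$, the targets and the other auxiliaries have total length less than $3M_1$. There are fewer than $M_1$ separators. Thus $2^h\leq M_1\leq|w_h|\leq16M_1=2^{4h}$.
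\end{proof}

\section{The forced substitutions}\label{sec:forced}

We first show that four periodic words force one substitution, and then apply this once for each level.

\subsection{Forcing one pair}

\begin{lemma}\label{lem:force}
Suppose that \Greedy{} has reached a grammar with an isolated set $\cL$ of fragments, made up of the four fragments
\[
 F_k=(XYb_k)^M,\qquad 1\leq k\leq4,
\]
and a set $\cR$ of further fragments. Here $M\geq1$, the symbols $X$ and $Y$ may be equal, and $b_k$ occurs in no member of $\cL$ other than $F_k$. Assume that $s_\cR(v)<4M$ for every word $v$ with $|v|\geq2$. Then every continuation of the execution has a round that replaces $XY$. The fragments in $\cL$ do not change before that round, and $\cR$ is isolated immediately after it.
\end{lemma}
\begin{proof}
The pair $XY$ is eligible and has gain at least $4M-2$. Let $v\neq XY$ be an eligible word that occurs in $\cL$. By isolation, it occurs only in $\cL$. If $v$ occurs in some $F_k$, then it contains $b_k$, so it occurs only in $F_k$ and saves less than $|F_k|=3M$. Otherwise it occurs only in $\cR$ and saves less than $4M$. In both cases its gain is less than $4M-2$. So \Greedy{} picks either $XY$ or a word that does not occur in $\cL$.

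A round of the second kind leaves $\cL$ unchanged. It also leaves $\cL$ isolated, because each length-two factor outside $\cL$ either contains the fresh nonterminal or occurred outside $\cL$ before. The hypotheses thus persist. As the execution is finite and cannot halt while $XY$ is eligible, $XY$ is eventually replaced, say by $Z$.

After that round, let $u$ be a length-two factor of a member of $\cR$. It contains no $b_k$, so it does not occur in the fragments $(Zb_k)^M$. It differs from $XY$, since the replacement leaves no $XY$ behind, so it does not occur in the new rule. The other pieces outside $\cR$ lie outside $\cL$ and were not touched by the round. They do not contain $u$, because $u$ either contains $Z$ or occurred in $\cL$ before. Hence $\cR$ is isolated.
\end{proof}

\subsection{Halving the runs}

Let $A_0=a$, and let $\cL_t$ be the set of fragments of the targets and of the auxiliaries of levels greater than $t$.

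\begin{proposition}\label{prop:halving}
For $0\leq t\leq T$, every execution of \Greedy{} on $w_h$ reaches a grammar, with distinct symbols $A_0,\ldots,A_t$, in which $\cL_t$ is isolated and each original maximal run $a^m$ in $\cL_t$ has become
\begin{equation}\label{eq:run}
 A_t^{\lfloor m/2^t\rfloor}A_{t-1}^{d_{t-1}}\cdots A_0^{d_0},
\end{equation}
where $d_p\in\{0,1\}$ is the bit of weight $2^p$ in $m$. The markers in $\cL_t$ are unchanged.
\end{proposition}
\begin{proof}
For $t=0$, take the initial grammar. Let $t\geq1$ and assume the claim for $t-1$. The auxiliaries of level $j\geq t$ then read
\[
 \bigl(A_{t-1}^{2^{j-t+1}}b_{j,k}\bigr)^{M_j}.
\]
Thus $\cL_{t-1}$ consists of the four fragments $(A_{t-1}A_{t-1}b_{t,k})^{M_t}$ and the set $\cL_t$. By~\eqref{eq:mass}, the current total length of $\cL_t$ is less than $3M_t$, and so is every saving in $\cL_t$. By Lemma~\ref{lem:force}, the next round that changes $\cL_{t-1}$ replaces $A_{t-1}A_{t-1}$ by a fresh nonterminal $A_t$ and leaves $\cL_t$ isolated. Replacement from left to right turns $A_{t-1}^{\lfloor m/2^{t-1}\rfloor}$ into $A_t^{\lfloor m/2^t\rfloor}A_{t-1}^{d_{t-1}}$, which gives~\eqref{eq:run}.
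\end{proof}

\section{The size of every final grammar}\label{sec:final}

Take $t=T$ in Proposition~\ref{prop:halving}. The isolated set $\cL_T$ consists of the targets alone. Since $ix<2^{qB}\leq2^T$, the target $a^{ix}$ has become a word $U_i$ that lists, by decreasing index, those $A_p$ with $0\leq p<qB$ for which bit number $p\bmod q$ of $i$ equals $1$.

\begin{lemma}\label{lem:distinct}
The words $U_i$, $1\leq i<2^q$, have total length $Bq2^{q-1}$, and no word of length $q$ occurs twice in them.
\end{lemma}
\begin{proof}
Each of the $qB$ symbols $A_p$ appears in exactly $2^{q-1}$ of the words, which gives the total length. A factor $A_{p_1}\cdots A_{p_q}$ of $U_i$ shows, for each $p$ with $p_q\leq p\leq p_1$, whether $A_p$ appears in $U_i$. These are at least $q$ consecutive values of $p$, so they reveal all $q$ bits of $i$. The factor therefore occurs in no other word of the list. It occurs only once in $U_i$, whose symbols are distinct.
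\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $g(w_h)$ and $n_h$ are Proposition~\ref{prop:small}. Since $h/(4r)\geq9$, we have $B=\lfloor h/(4r)\rfloor\geq2h/(9r)$. Lemmas~\ref{lem:stuck} and~\ref{lem:distinct} now show that every final grammar satisfies
\[
 |G_h|\geq\frac{Bq2^{q-1}}{q-1}\geq\frac{Bh^2}{2}\geq\frac{h^3}{9r}.
\]
Division by $g(w_h)\leq21h^2$ gives a ratio of at least $h/(189r)$. The last inequality of the theorem follows from $h\geq(\log n_h)/4$ and $r\leq\log\log n_h$.
\end{proof}

\appendix
\section{A larger bound from the same lemmas}\label{app:stronger}

Lemma~\ref{lem:force} is not limited to unary runs. Here we use it to make \Greedy{} cut shifted copies of a word into blocks of a fixed length, so that the copies share no block. Shifts are exploited in a similar way in the lower bound for \textsc{Bisection} in~\cite{bannai}.

\begin{theorem}\label{thm:stronger}
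There is an infinite family of words, over alphabets of growing size, on which every execution of \Greedy{} has approximation ratio $2^{\Omega(\sqrt{\log n})}$, where $n$ is the length of the word.
\end{theorem}
\begin{proof}
Fix $L=2^d$ with $d\geq1$. For \emph{colours} $\alpha,\beta\in\{1,\ldots,L^2\}$, let $y_{\alpha,\beta}$ be the word whose letter at position $p$, for $0\leq p<L^2+L$, is
\[
 (p,\alpha)\ \text{ if } p\equiv0\ (\mathrm{mod}\ 2L),\qquad
 (p,\beta)\ \text{ if } p\equiv L\ (\mathrm{mod}\ 2L),\qquad
 (p,0)\ \text{ otherwise.}
\]
Every nonempty factor of these words determines its starting position. For $1\leq t\leq d$, let $V_t$ be the set of their factors of length $2^t$. Such a factor contains at most one colour, so $|V_t|\leq2L^4$. Order $V_t$ lexicographically, and thus primarily by starting position. Give its words the ranks $\rho(v)=|V_t|,\ldots,2,1$ in this order.

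The targets are the $L^5$ factors of length $L^2$ of the words $y_{\alpha,\beta}$ that start at the positions $0,\ldots,L-1$. For $t=d,\ldots,1$ in turn, let $H_t$ be the total length of the targets and of the auxiliaries of levels greater than $t$. The auxiliaries of level $t$ are
\[
 (v\,b_{v,k})^{\rho(v)H_t},\qquad v\in V_t,\quad 1\leq k\leq4,
\]
with distinct new markers $b_{v,k}$. The input $w$ lists all targets and auxiliaries, with separators. We have $H_d=L^7$, and level $t$ has total length at most $32L^9H_t$. Hence $n=|w|$ satisfies $L^7\leq n\leq2L^7(33L^9)^d$, and $\log n=O(d^2)$.

\proofheading{A small grammar}
Give each word in $V_1\cup\cdots\cup V_d$ a rule of length two that joins its halves. Each auxiliary then costs $O(\log n)$ by binary exponentiation. The total so far is $O(d^3L^4)=O(L^5)$. Cut each target before the positions $L$ and $L^2$. The middle part depends only on $(\alpha,\beta)$ and is a product of $L-1$ words of $V_d$, so all middle parts cost $O(L^5)$. There are $O(L^3)$ different outer parts, each of length at most $L$, and we spell them out in rules of their own. The start rule needs $O(1)$ symbols for each target and auxiliary. Thus $g(w)=O(L^5)$.

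\proofheading{The forced substitutions}
Write $u',u''$ for the halves of $u\in V_t$, and put $\nt e=e$ for a letter $e$. We go through $V_1,\ldots,V_d$, each in its order, and show that for each word $v$ in turn, \Greedy{} replaces $\nt{v'}\nt{v''}$ by a fresh nonterminal $\nt v$. The invariant when $v\in V_t$ is due is as follows. The targets and the auxiliaries of $v$ and of all later words form an isolated set $\cL$. Cut each maximal marker-free factor of their original words into consecutive \emph{blocks} of length $2^t$. Then a block $u$ currently reads $\nt u$ if $u$ precedes $v$, and $\nt{u'}\nt{u''}$ otherwise. This holds at the start.

Put $M=\rho(v)H_t$. The auxiliaries of $v$ read $(\nt{v'}\nt{v''}b_{v,k})^M$. The other auxiliaries of level $t$ in $\cL$ have the same shape, with exponents at most $M-H_t$. Any word saves at most $4(M-H_t)$ in the latter: if it occurs there, it either contains a marker and lies in just one of them, or it is the pair $\nt{u'}\nt{u''}$ for a single $u$. In the targets and the higher levels it saves at most $H_t$. The sum is less than $4M$, so Lemma~\ref{lem:force} applies to the pair $\nt{v'}\nt{v''}$.

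No occurrence of this pair in $\cL$ straddles two blocks. Otherwise $\nt{v'}$ would be the second symbol of a block $u$ that still reads $\nt{u'}\nt{u''}$. But then $u$ starts at a smaller position than $v$, so it precedes $v$ and already reads $\nt u$. The round therefore merges exactly the blocks equal to $v$, which gives the invariant for the next word of $V_t$. When $V_t$ is exhausted and $t<d$, grouping the blocks in pairs gives the invariant for the first word of $V_{t+1}$.

\proofheading{The final grammar}
After $V_d$, the $L^5$ targets form an isolated set, and each has $L$ symbols. Two adjacent symbols expand to a word of length $2L$, which reveals both colours and its starting position. This position, taken modulo $L$, is the starting position of the target. So the two symbols identify the target and their place in it. Lemma~\ref{lem:stuck} with $q=2$ shows that the final grammar has size at least $L^6$. The ratio is therefore $\Omega(L)=\Omega(2^d)$, and $d=\Omega(\sqrt{\log n})$.
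\end{proof}

\end{document}
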